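\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{factdef}[thm]{Fact/Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{setup}[thm]{Set Up}
\newtheorem{revision}[thm]{Revision}
\newtheorem{example}[thm]{Example}
\newtheorem{variant}[thm]{Variant}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\oE}{\overline{\mathrm E}}
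\newcommand{\bP}{\mathbf P}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Thurston vanishing along the Julia set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McQuillan's vanishing theorem for a rational map $f$ concerns forward invariant closed sets which meet the Julia set in finitely many cycles, and it restricts the growth of differentials at those cycles. We extend it, with no growth condition, to every forward invariant closed set along whose Julia core $f$ is invertible, for example to hedgehogs, Theorem~\ref{I:main}. Apart from two explicit families, an invariant differential is then determined by its traces at repelling and parabolic cycles. Neither half of the invertibility hypothesis can be dropped, Theorem~\ref{I:sharp}. In particular the obstruction at the Feigenbaum attractor is infinite dimensional.
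\end{abstract}

\maketitle

\section{Introduction}

Thurston's proof that post-critically finite rational maps are rigid, \cite{DH}, comes down to the fact that a quadratic differential loses mass when it is pushed forward. Epstein, \cite{Eps99}, \cite{Eps}, made a general transversality principle of this by allowing multiple poles at non-repelling cycles. McQuillan, \cite{McQ}, cf.\ \cite{Gar}, recast the principle as the vanishing of an ${\rm Ext}^2$ in a category of $f$-sheaves. One benefit of doing so is that the differentials may be arbitrarily singular along certain infinite closed sets. Our subject is which sets these can be.

\smallskip

Throughout, $f$ is a rational self map of $X=\mathbb P^1_\C$ of degree $d\ge2$ with Julia set $J$, and $Z\subseteq X$ is a closed set with $f(Z)\subseteq Z$. For $k\ge 2$ put
\begin{equation}\label{I:Q}
Q_k(Z):=\left\{\begin{matrix}\text{meromorphic $k$-differentials $q$ on $X\sm Z$}\\ \text{with poles of order $<k$ and $f_*q=q$}\end{matrix}\right\},
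\end{equation}
where $f_*q$ is the sum of the pull-backs of $q$ by the local inverses of $f$. Nothing is assumed about the growth of $q$ at $Z$, and its poles may accumulate there. If $j:U=X\sm Z\hookrightarrow X$, the duality of \cite{McQ} identifies the dual of the maximal separated quotient
\begin{equation}\label{I:Ext}
\overline{\rm Ext}^{\,2}_{X/f}\bigl(\Omega_X^{\otimes m},\,j_!\,\cO_U(-R)\bigr),\qquad m\ge1,
\end{equation}
with a subspace of $Q_{m+1}(Z)$. Here $R$ is any of the divisors used there, i.e.\ its multiplicity at a point of $U$ is at most $m$ times the local degree of $f$. A vanishing theorem for \eqref{I:Q} is therefore one for \eqref{I:Ext}, for all $R$ at once.

\smallskip

In \cite[Theorem 1.3]{McQ} the set $Z$ consists of attracting and parabolic cycles, together with a closed invariant disc or annulus inside each rotation domain. Poles of finite order are allowed at Cremer cycles, and the growth at parabolic cycles is controlled by a real blow up. Thus only finitely many points of $J$ are involved, and the introduction to \cite{McQ} explains why little is expected of the method for bigger sets. Infinite subsets of $J$ do occur in work of Makienko, Levin and Astorg, \cite{Mak}, \cite{Lev}, \cite{Ast}, but there $q$ is the Cauchy transform of a measure, so that its mass near the set is finite. Geyer's recent proof of Douady's conjecture, \cite{Gey}, disposes of the small divisor caveat of \cite{McQ} at Siegel discs, but it does not enlarge $Z$. We will need only the following hypothesis.

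\begin{defn}\label{I:def}
Put $Z_\infty=\bigcap_{n\ge0} f^n(Z)$. The \emph{core} of $Z$ is the compact set $K=J\cap Z_\infty$, which satisfies $f(K)=K$. We call $Z$ \emph{invertible} if $f$ is injective on $K$ and has no critical point in $K$. In that case $f$ is univalent on a neighbourhood of $K$, and we write $g$ for its inverse there.
\end{defn}

The definition imposes nothing on the part of $Z$ in the Fatou set. Examples are:
\begin{enumerate}
\item[(I)] Any $Z$ with finite core, and so all the sets of \cite{McQ}, with the Cremer cycles adjoined.
\item[(II)] P\'erez-Marco's hedgehogs, \cite{PM97}. These contain no periodic point other than their centre, cf.\ \cite[\S2.2]{BCLOS}.
\item[(III)] The closure of a rotation domain on whose boundary $f$ is injective and unramified, e.g.\ the smooth Siegel discs of \cite{ABC}.
\end{enumerate}

When $q$ has infinite mass near $Z$, Thurston's argument can fail because mass flows out of $Z$. Epstein and McQuillan bound this flow by calculating a dynamical residue, which requires an expansion of $q$ at the cycle. We do not calculate it. Instead we follow the mass backwards by a random walk, and find that any flow must be carried by backward orbits converging to $Z$. These are described by the following.

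\begin{thm}\label{I:local}(Appendix \ref{App})
Let $Z$ be invertible. For almost every $x\notin K$ whose $g$-orbit is defined and converges to $K$, that orbit converges to a repelling or parabolic cycle in $K$.
\end{thm}

If $K$ is a Cremer point there are no such orbits at all, by a theorem of P\'erez-Marco, \cite{PM18}. In general Theorem~\ref{I:local} is an application of Ye's hyperbolic area method, \cite{Ye}, in the local form due to Prochorov, Rempe and Waterman, \cite{PRW}, cf.\ \cite{DPU}. The area estimate is theirs. We include a proof, which is short for a univalent map, in order to have exactly the statement that we use.

\smallskip

At a repelling or parabolic cycle $C\subseteq Z$, every $q\in Q_k(Z)$ has a \emph{trace}, \ref{T:trace},
\begin{equation}\label{I:trace}
\tr_Cq=\lim_{n\to\infty}(g^n)^*q ,
\end{equation}
which lives on the quotient torus or the repelling \'Ecalle cylinders of $C$. There are two evident sources of invariant differentials with zero trace. The first is a \emph{rotation annulus} of $Z$. By this we mean a component of $X\sm Z$ which lies in a periodic Siegel disc or Herman ring and does not contain the centre of the disc. It carries the differential $(dz/z)^k$, where $z$ is a linearising coordinate. The second is a flexible Latt\`es map, with its quadratic differential $q_0$ satisfying $f^*q_0=d\,q_0$. There are no others.

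\begin{thm}\label{I:main}(Theorem \ref{V:main})
Let $Z$ be invertible and $k\ge2$. The differentials in $Q_k(Z)$ whose trace is zero at every repelling and parabolic cycle in $Z$ are exactly the following.
\begin{enumerate}
\item[(A)] Those which vanish off the rotation annuli of $Z$. They form a product of lines $\C\,(dz/z)^k$, one for each cycle of such annuli.
\item[(B)] If $k=2$ and $f$ is a flexible Latt\`es map, the multiples of $q_0$.
\end{enumerate}
In particular $Q_k(Z)=0$ if $Z$ has no repelling cycle, parabolic cycle or rotation annulus, and $f$ is not a flexible Latt\`es map.
\end{thm}

The sets of \cite{McQ} have no rotation annuli. The role of the real blow up there is to force the traces at parabolic cycles to vanish, \cite[Lemma 6.5]{McQ}. Given this, his Theorem 1.3 is contained in case (I) of Theorem~\ref{I:main}. Even in that case we obtain more, since essential singularities are now allowed at Cremer and parabolic points. The same proof also tolerates further singularities along an arbitrary closed set, provided that they have finite mass.

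\begin{variant}\label{I:var}(Theorem \ref{V:main})
Let $Y\supseteq Z$ be any forward invariant closed set. Theorem~\ref{I:main} remains true, with the rotation annuli of $Y$ in (A), for invariant differentials which are only meromorphic on $X\sm Y$ and have locally finite mass away from $Z$. (Only those members of (A) which satisfy this mass condition then occur.)
\end{variant}

To state the consequence for deformations, let $T$ be the tangent bundle of $X$. Let $\oE_m(Z)$ be the space of germs along $Z$ of sections of $f^*T^{\otimes m}$, modulo the closure of the coboundaries $\xi\circ f-(f')^m\xi$, \ref{D:setup}. For $m=1$ this is the separated space of infinitesimal deformations of the germ of $f$ along $Z$, while $H^0(X,f^*T)$ is the tangent space to the rational maps of degree $d$.

\begin{cor}\label{I:cor}
Let $Z\ne\emptyset$ be invertible, with no repelling cycle, parabolic cycle or rotation annulus. Then for every $m\ge1$ the map
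\[
H^0(X,f^*T^{\otimes m})\longrightarrow \oE_m(Z)
\]
is surjective, and $\dim\oE_m(Z)\le 2m(d-1)$.
\end{cor}

\begin{example}\label{I:ex}
If $\cH$ is any hedgehog at the origin of $f(z)=\lambda z+z^2$, then $\dim\oE_1(\cH)=1$. Explicitly, a holomorphic function $\eta$ near $\cH$ lies in the closure of the coboundaries iff $(1-\lambda)\eta'(0)+2\eta(0)=0$. So the multiplier is the only infinitesimal modulus of the germ along the whole hedgehog.
\end{example}

One would like to remove invertibility, or at least to replace it by the absence of positive Lyapunov exponents. Neither is possible.

\begin{thm}\label{I:sharp}(\S\ref{S:ex})
In each of the following examples $K=Z$, and $Z$ has neither periodic points nor rotation annuli.
\begin{enumerate}
\item[(1)] For $f(z)=z^2$ there is a Cantor set $Z$ without critical points, on which $f$ identifies just one pair of points, such that $Q_2(Z)\neq0$.
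\item[(2)] The Feigenbaum polynomial is injective on its post-critical Cantor set $Z$, which contains one critical point. Both $\oE_1(Z)$ and $Q_2(Z)$ are infinite dimensional.
\end{enumerate}
\end{thm}

In (2), as is well known, the only invariant probability measure on $Z$ has exponent zero. We should add that we do not classify all the sets for which vanishing holds. For an arbitrary $Z$ we have only the criterion of Remark~\ref{V:rmk}. In particular we do not know what happens for a core which is unramified, not injective, and without positive exponents.

\tableofcontents

\section{Germs and Duality}\label{S:dual}

We begin with the small part of the duality of \cite{McQ} that we need, in classical terms.

\begin{setup}\label{D:setup}
Suppose $\emptyset\ne Z\ne X$. For a line bundle $\cL$ on $X$, let $\cO(Z,\cL)$ be the space of germs of holomorphic sections along $Z$. Its topology is the inductive limit of the Banach spaces of bounded sections over neighbourhoods of $Z$. Since $f(Z)\subseteq Z$, there is a map
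\[
\nabla:\cO(Z,T^{\otimes m})\longrightarrow\cO(Z,f^*T^{\otimes m}),\qquad \nabla\xi=\xi\circ f-(f')^m\xi ,
\]
and $\oE_m(Z)$ is the quotient of the target by the closure of the image.
\end{setup}

\begin{fact}\label{D:dual}
The space of continuous linear forms on $\oE_m(Z)$ which kill the image of $H^0(X,f^*T^{\otimes m})$ injects into $Q_{m+1}(Z)$. The resulting differentials are holomorphic on $X\sm Z$.
\end{fact}

\begin{proof}
We use the duality of K\"othe and Grothendieck, \cite{Koe}, \cite{Gro}. It says that if $\deg\cL\ge0$, then the continuous forms on $\cO(Z,\cL)$ which kill $H^0(X,\cL)$ are exactly the maps
\[
\eta\longmapsto\int_{\partial W}\varphi\,\eta,\qquad \varphi\in H^0(X\sm Z,\cL^\vee\otimes\Omega_X),
\]
and that $\varphi$ is unique. Here $W$ is any smoothly bounded neighbourhood of $Z$ with $\eta$ holomorphic near $\overline W$.

Apply this to $\cL=f^*T^{\otimes m}$, and put $q=(df)^{\otimes m}\varphi$. This is a holomorphic $(m+1)$-differential on $X\sm Z$ which determines $\varphi$. Its push-forward $f_*q$ is the trace of $\varphi$, so it too is holomorphic on $X\sm Z$. Let $\xi$ be holomorphic near $\overline W$, with $\partial W$ avoiding the critical values. Evaluate the form on $\xi\circ f$ using the neighbourhood $f^{-1}(W)$, and on $(f')^m\xi$ using $W$. Its value on $\nabla\xi$ is then $\int_{\partial W}(f_*q-q)\,\xi$. If this vanishes for all $\xi$, uniqueness for $\cL=T^{\otimes m}$ gives $f_*q=q$.
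\end{proof}

\section{Traces and Flux}\label{S:flux}

We work from the outset in the generality of Variant~\ref{I:var}.

\begin{setup}\label{T:setup}
Let $Z\subseteq Y$ be forward invariant closed sets, so that $f^{-1}(X\sm Y)\subseteq X\sm Y$. The \emph{mass} of a $k$-differential $q=\phi(z)\,dz^k$ is the measure $\Vert q\Vert=|\phi|^{2/k}dx\,dy$. Let $Q_k(Y,Z)$ be the space of meromorphic $k$-differentials $q$ on $X\sm Y$ such that $f_*q=q$ and
\[
\Vert q\Vert(L\sm Y)<\infty\quad\text{for every compact } L\subseteq X\sm Z .
\]
A pole has finite mass iff its order is less than $k$, so $Q_k(Z,Z)=Q_k(Z)$.

Fix $q\in Q_k(Y,Z)$, and let $\mu$ be $\Vert q\Vert$ extended by zero over $Y$. Since $2/k\le1$, we have
\begin{equation}\label{T:tri}
\Bigl|\sum a_i\Bigr|^{2/k}\le\sum|a_i|^{2/k},\qquad a_i\in\C,
\end{equation}
and so $\mu\le f_*\mu$. A compact set $L$ disjoint from $Z_\infty$ is disjoint from $f^n(Z)$ for some $n$, whence $\mu(L)\le\mu(f^{-n}L)<\infty$. Thus $\mu$ is in fact locally finite on $X\sm Z_\infty$.
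\end{setup}

Suppose that $Z$ is invertible, and let $C\subseteq Z$ be a repelling or parabolic cycle, so $C\subseteq K$. The points of $f^{-1}(C)\sm C$ lie in $J$ but not in $K$, so they are not in $Z_\infty$. We can therefore fix a small open neighbourhood $N$ of $C$ with
\begin{equation}\label{T:fin}
\mu\bigl(f^{-1}(N)\sm g(N)\bigr)<\infty .
\end{equation}
Let $W_C$ be the set of points of $N\sm C$ whose $g$-orbit stays in $N$ and converges to $C$. By the theorems of Koenigs and Leau--Fatou, \cite[\S8, \S10]{Mil}, $W_C$ is open, and its quotient by $g$ is a torus or a finite union of cylinders. Moreover each of its points lies in a disc whose images under the iterates of $g$ are pairwise disjoint.

\begin{factdef}\label{T:trace}
The limit $\tr_Cq=\lim_n(g^n)^*q$ exists almost everywhere on $W_C\sm Y$. It is $g$-invariant and linear in $q$, and we call it the \emph{trace} of $q$ at $C$.
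\end{factdef}

\begin{proof}
On $N\sm Y$ the differential $h=q-g^*q$ is the contribution to $f_*q$ of the inverse branches other than $g$. By \eqref{T:tri} and \eqref{T:fin} it has finite mass. Since $g$ maps $W_C\sm Y$ into itself, we have on that set
\[
q-(g^n)^*q=\sum_{i<n}(g^i)^*h .
\]
If $D\subseteq W_C$ is a disc with disjoint images, then
\[
\sum_i\Vert(g^i)^*h\Vert(D\sm Y)\le\Vert h\Vert(N\sm Y)<\infty .
\]
So almost everywhere on $D\sm Y$ the $2/k$-th powers of the moduli of the terms are summable. As $2/k\le1$, the series converges absolutely there.
\end{proof}

We now follow the mass of $q$ backwards. For this $Z$ need not be invertible.

\begin{cons}\label{T:walk}
Let $S'$ be the union of the components of $X\sm Y$ on which $q\not\equiv0$. Obtain $S$ from $S'$ by deleting the grand orbits of the critical points of $f$, and of the zeros and poles of $q|_{S'}$. The deleted set is countable, and $\mu$ is equivalent to area on $S$ and zero elsewhere.

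For $x\in S$ and $y\in f^{-1}(x)$, let $\gamma_y$ be the local inverse of $f$ taking $x$ to $y$, and put $a_y=(\gamma_y^*q/q)(x)$. Then $\sum_ya_y=1$. Define
\begin{equation}\label{T:p}
\theta(x)=\Bigl(\sum_y|a_y|^{2/k}\Bigr)^{-1},\qquad p(x,y)=\theta(x)\,|a_y|^{2/k},
\end{equation}
and put $\theta=0$ off $S$. By \eqref{T:tri}, $\theta\le1$. Also $\sum_yp(x,y)=1$, and $p(x,y)>0$ implies $y\in S$. So $p$ is the transition kernel of a Markov chain $x_0,x_1,\dots$ on $S$ with $f(x_{n+1})=x_n$, which we call the \emph{walk}. The change of variables formula shows that
\begin{equation}\label{T:law}
\text{if $x_n$ has law $\varphi\,\mu$, then $x_{n+1}$ has law $\bigl((\varphi\theta)\circ f\bigr)\,\mu$.}
\end{equation}
We say that $q$ has \emph{no flux} if, for almost every $x_0\in S$, the walk converges to $Z$ with probability zero.
\end{cons}

The first use of this is a version of the Hopf decomposition, which replaces the calculation of dynamical residues.

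\begin{fact}\label{T:noloss}
If $q$ has no flux, then:
\begin{enumerate}
\item[(1)] For almost every $y\in S$ we have $f(y)\in S$ and $\theta(f(y))=1$.
\item[(2)] For every compact $L\subseteq X\sm Z$, $\mu$-almost every point of $L$ returns to $L$ under iteration of $f$.
\end{enumerate}
\end{fact}

\begin{proof}
Fix a compact $L\subseteq X\sm Z$ and start the walk from $\mu|_L$. This gives a measure $\bP$ on backward orbits, of total mass $\mu(L)<\infty$. By \eqref{T:law} and induction,
\begin{equation}\label{T:dom}
\bP(x_n\in B)\le\int_B\theta\circ f\,d\mu\le\mu(B),\qquad n\ge1,
\end{equation}
for every Borel set $B$. Consider the points $y$ for which $n$ is the least positive integer with $f^n(y)\in L$. Let $R_n$ consist of those in $L$, and $B_n$ of those outside $L$. All of the sets $R_n,B_n$ are pairwise disjoint. Now $x_n$ determines $x_0,\dots,x_{n-1}$. So the walk first returns to $L$ at time $n$ iff $x_n\in R_n$, and it has not yet returned at time $n$ iff $x_n\in B_n$.

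For any compact $L'\subseteq X\sm Z$, \eqref{T:dom} gives
\[
\sum_n\bP(x_n\in B_n\cap L')\le\mu(L')<\infty .
\]
By Borel--Cantelli, almost every walk which never returns to $L$ visits $L'$ only finitely often. Exhausting $X\sm Z$ by compact sets, we see that almost every such walk converges to $Z$. Since $q$ has no flux, almost every walk returns. Hence
\[
\mu(L)=\sum_n\bP(x_n\in R_n)\le\int_{\bigcup R_n}\theta\circ f\,d\mu\le\mu(L).
\]
Thus $\bigcup R_n$ has full $\mu$-measure in $L$, and $\theta\circ f=1$ holds $\mu$-almost everywhere on $L$. As $L$ is arbitrary, both assertions follow.
\end{proof}

Invertibility enters through the next statement.

\begin{fact}\label{T:noflux}
Suppose that $Z$ is invertible, and that $\tr_Cq=0$ for every repelling and parabolic cycle $C\subseteq Z$. Then $q$ has no flux.
\end{fact}

\begin{proof}
Let $(x_n)$ be a backward orbit with $x_0\notin Z$ which converges to $Z$, and let $A\subseteq Z$ be its set of accumulation points. Every point of $A$ has a preimage in $A$, so $A\subseteq Z_\infty$. Suppose that a subsequence $x_{n_i}$ converged to a point $a$ of the Fatou set. By equicontinuity $f^{n_i}(a)$ would converge to $x_0$, which is impossible since $a\in Z$. Hence $A\subseteq K$, and so $x_{n+1}=g(x_n)$ for all large $n$.

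The map $f$ preserves null sets. By Theorem~\ref{I:local}, therefore, if $x_0$ is outside a certain null set, then every such orbit converges to a repelling or parabolic cycle $C\subseteq K$, and so enters $W_C$. There are countably many cycles. By the Markov property it thus suffices to show that, for almost every $x\in W_C\cap S$, the walk from $x$ follows $g$ for ever with probability zero. By \eqref{T:p} and $\theta\le1$, the probability that it does so for $n$ steps is at most
\[
\bigl|\,(g^n)^*q/q\,\bigr|^{2/k}(x).
\]
For almost every $x$ this tends to $|\tr_Cq/q|^{2/k}(x)=0$.
\end{proof}

\section{The Vanishing Theorem}\label{S:van}

Let $\Delta$ be the union of the periodic Siegel discs and Herman rings. The map $f$ restricts to an automorphism of $\Delta$. A forward invariant closed set $Y$ meets each component of $\Delta$ in a union of invariant circles, and possibly the centre. So a rotation annulus of $Y$ has the form $\{a<|z|<b\}$ in the linearising coordinate, and $f$ permutes these annuli in cycles. Take $(dz/z)^k$ on one of them, transport it by $f$ around the cycle, and extend it by zero to the rest of $X\sm Y$. The result satisfies $f_*q=q$.

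\begin{thm}\label{V:main}
In the notation of \ref{T:setup}, let $Z$ be invertible and $q\in Q_k(Y,Z)$. Then $q$ has zero trace at every repelling and parabolic cycle in $Z$ iff one of the following holds.
\begin{enumerate}
\item[(A)] The differential $q$ vanishes off the rotation annuli of $Y$. On each cycle of these it is then a constant multiple of $(dz/z)^k$.
\item[(B)] We have $k=2$, $f$ is a flexible Latt\`es map, and $q\in\C\,q_0$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (B), $(g^n)^*q_0=d^{-n}q_0\to0$. In case (A), note that a $g$-orbit which meets $\Delta$ infinitely often lies entirely in $\Delta$. It then lies on finitely many invariant circles, and cannot converge to a cycle in $J$. So $q$ is eventually zero along every orbit in $W_C\sm Y$, and the traces vanish.

Conversely, suppose that the traces vanish and $q\neq0$. By Fact~\ref{T:noflux} both conclusions of Fact~\ref{T:noloss} hold. Applying (2) to small closed discs, we see that every point of $S'$ is non-wandering. In the Fatou set the non-wandering points are the points of $\Delta$ and the attracting periodic points. Since $S'$ is open, it follows that
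\begin{equation}\label{V:rot}
S'\sm J\subseteq\Delta .
\end{equation}

\emph{Suppose first that $S'$ misses $J$.} Then $S'\subseteq\Delta$. A point of $S'$ has exactly one preimage in $\Delta$, so $f_*q=q$ says that $q$ is invariant under $(f|_\Delta)^{-1}$. A component of $S'$ is a round annulus or a central disc in the linearising coordinate. On it, $q/(dz/z)^k$ is a meromorphic function invariant under an irrational rotation, hence a non-zero constant. The component cannot contain the centre, since $\mu$ is locally finite on $X\sm Y$. This is (A). The same argument proves the second sentence of (A).

\emph{Suppose next that $S'$ meets $J$,} and choose a disc $D\subseteq S'$ meeting $J$. By (1) of Fact~\ref{T:noloss}, almost every point of $D$ has its whole forward orbit in $S$. But $\bigcup_nf^n(D)$ omits at most two points, so $S$ has full area in $X$. If the Fatou set were non-empty it would have a component outside $\Delta$, because $f$ is injective on $\Delta$ and $d\ge2$. This would contradict \eqref{V:rot}, so $J=X$.

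For almost every $x$, then, all $d$ of the numbers $a_y$ in \ref{T:walk} are non-zero, and $\theta(x)=1$. So equality holds in \eqref{T:tri} with at least two non-zero terms. This forces $k=2$, and it forces all the $a_y$ to be positive, since their sum is $1$. Thus
\begin{equation}\label{V:pos}
f^*q/q>0\quad\text{almost everywhere.}
\end{equation}
The line field defined by $q$ is therefore invariant, and it is holomorphic on a non-empty open subset of $J$. By \cite[Lemma 3.16]{McM}, a rational map with such a line field is double covered by an integral endomorphism of a torus, i.e.\ it is a flexible Latt\`es map.

It remains to show that $u=q/q_0$ is constant. The finite measure $\Vert q_0\Vert$ is invariant and ergodic. By \eqref{V:pos} the argument of $u$ is invariant, so after scaling we may suppose $u>0$. The equation $f_*q=q$ says that $u(x)$ is the average of $u$ over $f^{-1}(x)$. Hence for $M>0$ the function $u_M=\min(u,M)$ is at least its own average over preimages. The two have the same integral, so they are equal. Thus $u_M\Vert q_0\Vert$ is an invariant measure, and $u_M$ is constant by ergodicity. As $M$ is arbitrary, we have (B).
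\end{proof}

\begin{rmk}\label{V:rmk}
The converse part of this proof used only the absence of flux. So (A) or (B) holds for every $q\in Q_k(Y,Z)$, whether or not $Z$ is invertible, provided that almost no point outside $Z$ has a backward orbit converging to $Z$.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{I:cor}]
The image is finite dimensional, hence closed. If it is not everything, then Hahn--Banach and Fact~\ref{D:dual} provide a non-zero $q\in Q_{m+1}(Z)$ which is holomorphic off $Z$. By Theorem~\ref{V:main}, $f$ is a flexible Latt\`es map and $q$ is a multiple of $q_0$. But the poles of $q_0$ are preperiodic to repelling cycles, so they are not in $Z$. This is a contradiction.

For the dimension, we have $h^0(f^*T^{\otimes m})=2dm+1$ and $h^0(T^{\otimes m})=2m+1$. A global section $\xi$ with $\nabla\xi=0$ vanishes at every repelling periodic point, so it is zero. The kernel of our surjection therefore has dimension at least $2m+1$.
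\end{proof}

\begin{proof}[Proof of Example \ref{I:ex}]
The set $Z=\cH\cup\{\infty\}$ is invertible and contains no repelling or parabolic cycle. Since $\cH$ is full, $X\sm Z$ is connected, and it meets the basin of infinity. So there is no rotation annulus, and by Corollary~\ref{I:cor}
\[
\dim\oE_1(\cH)+\dim\oE_1(\{\infty\})\le2 .
\]
At a fixed point of multiplier $\lambda\ne1$, in a coordinate centred there, the non-zero form $\eta\mapsto(1-\lambda)\eta'(0)+f''(0)\eta(0)$ kills coboundaries. This applies at both $0$ and $\infty$, so each summand has dimension $1$.
\end{proof}

\section{The Counterexamples}\label{S:ex}

The failure of injectivity can be seen by a formula.

\begin{proof}[Proof of Theorem \ref{I:sharp} (1)]
For $f(z)=z^2$ and $|\zeta|=1$ put
\[
\kappa_\zeta=\frac{\zeta\,dz^2}{z(z-\zeta)^2}=\sum_{n\ge1}n\,\zeta^{-n}z^n\Bigl(\frac{dz}z\Bigr)^2,
\]
the expansion being valid for $|z|<1$. The push-forward of $z^n(dz/z)^2$ is zero for odd $n$, and $\frac12z^{n/2}(dz/z)^2$ for even $n$. Hence $f_*\kappa_\zeta=\kappa_{\zeta^2}$.

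Let $Z$ be a non-empty proper closed invariant subset of the circle, and $\nu$ an invariant probability measure on it. Then $q=\int\kappa_\zeta\,d\nu(\zeta)$ is holomorphic off $Z$, apart from at most simple poles at $0$ and $\infty$, and $f_*q=q$. It is non-zero, since $\nu$ is not Lebesgue measure and so has a non-zero Fourier coefficient of positive index.

Now take for $Z$ a Sturmian set of irrational rotation number, \cite{BS}. This is a minimal Cantor set contained in a closed semicircle. The only two of its points that $f$ identifies are the ends of the semicircle.
\end{proof}

Taking $Z=\{1\}$ instead shows that the hypothesis on traces in Theorem~\ref{I:main} is needed as well.

\smallskip

For the rest of this section $f(z)=z^2+c$ is the Feigenbaum polynomial, $Z$ is the closure of the orbit of $0$, and $F_n=f^{2^n}$. We use the following standard facts, for which see \cite[Chapter VI]{dMvS}, \cite{Jia}, \cite{LY}.

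\begin{revision}\label{F:rev}
\ \begin{enumerate}
\item[(a)] The set $Z\subseteq J$ is a Cantor set on which $f$ is conjugate to the dyadic adding machine. So $f|_Z$ is bijective and has no periodic point.
\item[(b)] Each $F_n$ has a quadratic-like restriction $U_n\to V_n$ with critical point $0$. Here $U_n\Subset V_n$ are Jordan domains symmetric about $\R$, and $U_n=-U_n$. The filled Julia set of this restriction meets $\R$ in an interval $I_n$, with $F_n(I_n)\subseteq I_n$.
\item[(c)] Between $0$ and $v_n=F_n(0)$ there is a fixed point $\alpha_n$ of $F_n$ with multiplier less than $-1$. The interval $I_{n+1}\subseteq I_n$ has ends $\pm\alpha_n$. The map $F_n$ sends $I_{n+1}$ onto the interval with ends $v_n,\alpha_n$, and sends the latter into $I_{n+1}$.
\item[(d)] The domains can be chosen so that every neighbourhood of $Z$ contains
\[
N_n=\bigcup_{0\le i\le 2^n}f^i(\overline U_n)
\]
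for all large $n$, and so that $N_n\subseteq U_0$ for $n\ge1$.
\end{enumerate}
\end{revision}

Item (d) is a consequence of Sullivan's complex bounds. Together with Koebe's theorem, these make all the small Julia sets of level $n$ commensurable with their real traces, which shrink uniformly. One then replaces $U_n$ and $V_n$ by high preimages under the quadratic-like map.

Write $H^\infty$ for bounded holomorphic functions, and put
\[
\cC_n=\{\,\xi\circ F_n-F_n'\,\xi\ :\ \xi\in H^\infty(V_n)\,\}\subseteq H^\infty(U_n).
\]
The map $\xi\mapsto\xi\circ F_n$ is an isometry onto the even functions, while $\xi\mapsto F_n'\,\xi|_{U_n}$ is compact. Semi-Fredholm operators, and their index, are stable under compact perturbation, \cite[IV.5.26]{Kat}. Hence
\begin{equation}\label{F:closed}
\cC_n\ \text{is closed and of infinite codimension in}\ H^\infty(U_n).
\end{equation}
The point is now that solutions of the cohomological equation propagate from one level to the next. In the two claims below we drop the index $n$ from $F,U,V,v,\alpha,\cC$. Conjugating by $z\mapsto-z$ if necessary, we suppose that $v<\alpha<0$.

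\begin{claim}\label{F:cont}
Let $\eta\in H^\infty(U)$. Suppose that $\xi$ is holomorphic near $[v,0]$, and that
\begin{equation}\label{F:eq}
\xi\circ F=F'\xi+\eta
\end{equation}
holds near $0$ and near $\alpha$. Then $\eta\in\cC$.
\end{claim}

\begin{proof}
We have $F(z)=G(z^2)$, where $G$ is univalent, real, and increasing on the reals. So $F$ maps each open quadrant of $U$ conformally onto one of the two components $V^\pm$ of $V\sm\R$. Let $\gamma:V\sm\R\to V\sm\R$ be the inverse branch with values in the left half plane. It extends holomorphically over $\alpha$, which is an attracting fixed point of it. By Vitali's theorem $\gamma^i\to\alpha$ locally uniformly on $V\sm\R$. Starting from the given germ at $\alpha$, the recursion
\[
\xi(w)=F'(\gamma w)\,\xi(\gamma w)+\eta(\gamma w)
\]
therefore defines a holomorphic function on $V\sm\R$. It agrees with the given $\xi$ near $\alpha$, and so on both halves of a thin convex neighbourhood of $[v,0]$. By continuation from $0$, \eqref{F:eq} holds on all four quadrants of $U$.

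Suppose that $z\in U\sm\{0\}$ has $F(z)\in\R$, and that $\xi$ is holomorphic near $z$. Then \eqref{F:eq} extends $\xi$ holomorphically across $F(z)$. Taking $z$ imaginary, we extend $\xi$ across $V\cap(-\infty,v)$. We may then take $z$ negative, and extend it across $V\cap(v,\infty)$. So $\xi$ is holomorphic on $V$, and \eqref{F:eq} holds on $U$. Finally $\xi$ is bounded on $U\Subset V$, hence on $V=F(U)$ by \eqref{F:eq}.
\end{proof}

If $\eta$ is holomorphic near $N_n$, let $\eta_n\in H^\infty(U_n)$ be the derivative at $t=0$ of the $2^n$-th iterate of $f+t\eta$. Thus $\eta_0=\eta$, and whenever both sides are defined,
\begin{equation}\label{F:rec}
\eta_{n+1}=\eta_n\circ F_n+(F_n'\circ F_n)\,\eta_n\quad\text{near } I_{n+1}.
\end{equation}

\begin{claim}\label{F:step}
If $\eta_n$ and $\eta_{n+1}$ are defined and bounded, then $\eta_n\in\cC_n$ iff $\eta_{n+1}\in\cC_{n+1}$.
\end{claim}

\begin{proof}
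If $\eta_n=\xi\circ F-F'\xi$, then \eqref{F:rec} gives $\eta_{n+1}=\xi\circ F_{n+1}-F_{n+1}'\xi$ near $I_{n+1}$. So Claim~\ref{F:cont} applies at level $n+1$.

Conversely, let $\eta_{n+1}=\xi_0\circ F_{n+1}-F_{n+1}'\xi_0$. As $F'\neq0$ on $[v,\alpha]$, we can define $\xi_1$ near that interval by the first of the equations
\[
\xi_0\circ F-F'\xi_1=\eta_n\ \ \text{near }[v,\alpha],\qquad \xi_1\circ F-F'\xi_0=\eta_n\ \ \text{near }[\alpha,-\alpha].
\]
The second equation then follows from \eqref{F:rec}. Near $\alpha$ both hold, so $\delta=\xi_0-\xi_1$ satisfies $\delta\circ F+F'\delta=0$. If $\delta$ had finite order $i\geq0$ at $\alpha$, the multiplier $\lambda$ of $\alpha$ would satisfy $\lambda^i+\lambda=0$. This is impossible for $\lambda<-1$. So $\xi_0$ and $\xi_1$ glue to a function near $[v,-\alpha]$ which satisfies the hypothesis of Claim~\ref{F:cont} at level $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I:sharp} (2)]
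Identify $\cO(Z,f^*T)$ with germs of functions along $Z$. Let $\cN$ be the subspace of germs $\eta$ with $\eta_n\in\cC_n$ for all large $n$. If $\eta=\nabla\xi$, then $\eta_n=\xi\circ F_n-F_n'\xi$ on $U_n$ for large $n$, by \ref{F:rev}(d). So $\cN$ contains the coboundaries.

Let $N$ be an open neighbourhood of $Z$, and choose $n$ such that $N_i\subseteq N$ for all $i\ge n$. By Claim~\ref{F:step}, the preimage of $\cN$ in $H^\infty(N)$ is also the preimage of $\cC_n$ under the bounded map $\eta\mapsto\eta_n$. It is therefore closed, by \eqref{F:closed}. Now $\cO(Z,f^*T)$ is the inductive limit of a sequence of such spaces $H^\infty(N)$, with compact injective transition maps. By a theorem of Sebasti\~ao e Silva, cf.\ \cite{Kom}, a subset of such a limit is closed as soon as its preimage in each step is closed. So $\cN$ is closed.

By Claim~\ref{F:step} again, the preimage of $\cN$ in $H^\infty(U_0)$ is $\cC_0$. Hence $\cN$ has infinite codimension, and $\oE_1(Z)$ is infinite dimensional. By Hahn--Banach so is its dual. Since $H^0(X,f^*T)$ is finite dimensional, Fact~\ref{D:dual} shows that $Q_2(Z)$ is infinite dimensional too.
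\end{proof}

\appendix
\section{Area near an invertible set}\label{App}

Here we prove Theorem~\ref{I:local}. The method, and in substance Lemma~\ref{A:loc} and Claim~\ref{A:area}, are from \cite{Ye} and \cite{PRW}. For a bounded open set $D\subseteq\C$, let $\rho_D$ be the density of the hyperbolic metric of curvature $-1$ on its components, and $\area_D$ the associated area. We put $\rho_D=\infty$ off $D$.

\begin{lem}\label{A:loc}
Let $D_1\subseteq D_2$ be bounded open sets, and let $L\subseteq D_1$ be compact. There is a constant $M$ such that, for every finite set $B$,
\[
\int_{L\sm B}\bigl(\rho_{D_1\sm B}^2-\rho_{D_2\sm B}^2\bigr)\,dx\,dy\le M .
\]
\end{lem}

\begin{proof}
On $D_1\sm B$ the function $u=\log(\rho_{D_1\sm B}/\rho_{D_2\sm B})$ is non-negative, and its Laplacian is the integrand, which is non-negative too. Choose a smooth function $\chi\ge0$ with compact support in $D_1$ and $\chi=1$ on $L$. Let $L_1\subseteq D_1$ be a compact neighbourhood of its support. There is an $r>0$ such that the hyperbolic $r$-ball of $D_2$ about each point of $L_1$ lies in $D_1$. The $r$-balls of $D_2\sm B$ are smaller still. Schwarz's lemma, applied to a universal covering of $D_2\sm B$, therefore gives
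\[
u\le\log\coth(r/2)\quad\text{on } L_1\sm B .
\]
In particular $u$ extends subharmonically over the points of $B$ in the interior of $L_1$. So our integral is at most
\[
\int\chi\,\Delta u=\int u\,\Delta\chi\le\log\coth(r/2)\int|\Delta\chi| . \qedhere
\]
\end{proof}

\begin{setup}\label{A:setup}
We may suppose that $K\ne\emptyset$, and choose a coordinate in which $K\subseteq\C$. Let $N$ be a bounded neighbourhood of $K$, with $f(N)$ bounded, on which $f$ is univalent, so $g:f(N)\to N$. Fix an open set $V$ with $K\subseteq V\subseteq N\cap f(N)$, and put
\[
V'=V\cap f(V)=\{x\in V:g(x)\in V\}.
\]
Let $\delta(x)=\dist(x,K)$, and choose $\varepsilon_0>0$ so that $L=\{\delta\le\varepsilon_0\}$ lies in $V'$. Let $\Lambda$ be the set of points whose whole $g$-orbit lies in $V$, and let $O$ be its interior. Then $g(O)\subseteq O$.
\end{setup}

\begin{claim}\label{A:area}
There is a constant $M$ with the following property. If $E$ is a Borel set such that the sets $g^n(E)$, $n\ge0$, are pairwise disjoint and contained in $L$, then $\int_E\rho_O^2\,dx\,dy\le M$. In particular almost every point of $E$ lies in $O$.
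\end{claim}

\begin{proof}
Take $M$ from Lemma~\ref{A:loc}, for $L\subseteq V'\subseteq f(V)$. Let $A\subseteq V\sm\Lambda$ be a finite set with $g(A)\cap V\subseteq A$, and put
\[
\Omega=V\sm A,\qquad\Omega_1=V'\sm f(A),\qquad\Omega_2=f(V)\sm f(A).
\]
Then $g:\Omega_2\to\Omega$ is an isomorphism. Also $\Omega_1\subseteq\Omega$, because $a\in A\cap V'$ implies $g(a)\in A$, i.e.\ $a\in f(A)$. The set $W=\bigcup_{n\ge0}g^n(E)$ lies in $L\cap\Lambda$, and it misses $A$ and $f(A)$. Its area in $\Omega$ is finite, since cusps have finite area. We have
\[
\area_\Omega(W)\le\area_{\Omega_1}(W)\le\area_{\Omega_2}(W)+M=\area_\Omega(W\sm E)+M ,
\]
and so $\area_\Omega(E)\le M$.

Every point of $V\sm\Lambda$ leaves $V$ after finitely many steps. We can therefore choose an increasing sequence $A_i$ of such sets whose union is dense in $V\sm\Lambda$. The densities $\rho_{V\sm A_i}$ increase. By monotone convergence it suffices to show that their limit at each $x\in\Lambda$ is at least $\rho_O(x)$.

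Suppose the limit is finite. Let $\pi_i:(\D,0)\to(V\sm A_i,x)$ be the universal covering of the component containing $x$, so that $\rho_{V\sm A_i}(x)=2/|\pi_i'(0)|$. A subsequence converges to a non-constant map $\pi$. By Hurwitz's theorem the open set $\pi(\D)$ lies in $V$ and misses $\bigcup A_i$. It therefore misses $V\sm\Lambda$, so it lies in $O$. By Schwarz's lemma $\rho_O(x)\le2/|\pi'(0)|$, which is the limit in question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I:local}]
Let $\Sigma$ be the set of $x\in\Lambda\sm K$ with $g^n(x)\to K$. Every orbit under consideration enters $\Sigma$, and $g(\Sigma)\subseteq\Sigma$. For rational $\varepsilon\in(0,\varepsilon_0)$ put
\[
E_\varepsilon=\{x\in\Sigma:\ \delta(x)\ge\varepsilon,\ \text{and}\ \delta(g^nx)<\varepsilon\ \text{for all } n\ge1\}.
\]
Every point of $\Sigma$ has an iterate in some $E_\varepsilon$. Since $g$ is injective, Claim~\ref{A:area} applies to $g(E_\varepsilon)$. So almost every point of $\Sigma$ has an iterate in $O$. It thus suffices to treat $x\in\Sigma\cap O$. Let $x_n=g^n(x)$, and let $O_n$ be the component of $O$ containing $x_n$.

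\smallskip

\emph{The $O_n$ are not all distinct.} Suppose that they are. Choose $r$ so that a hyperbolic disc of radius $r$ in $\D$ has area greater than $M$. Let $\pi_n:(\D,0)\to(O_n,x_n)$ be a universal covering, and let $B_n\subseteq O_n$ be the hyperbolic ball of radius $r$ about $x_n$. Then $g(B_n)\subseteq B_{n+1}$. The images of the $\pi_n$ are disjoint and uniformly bounded, so by Hurwitz's theorem all of their limits are constant. Hence the Euclidean diameter of $B_n$ tends to $0$, and for $n\ge n_0$ it lies in a round disc inside $L$.

Let $\widehat B_n$ be the union of $B_n$ with the insides of all the Jordan curves in it. This is a simply connected domain. For $n\geq n_0$ it lies in the round disc, on which $g$ is univalent, so $g(\widehat B_n)\subseteq\widehat B_{n+1}$. It follows that $\widehat B_{n_0}\subseteq\Lambda$, and hence $\widehat B_{n_0}\subseteq O_{n_0}$. So $\pi_{n_0}$ is injective on the hyperbolic disc of radius $r$ about $0$, and $\area_O(B_{n_0})>M$. This contradicts Claim~\ref{A:area} for $E=B_{n_0}$.

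\smallskip

\emph{Conclusion.} Some $G=g^p$ therefore maps some $O_n$ into itself. By the classification of self maps of hyperbolic surfaces, \cite[Theorem 5.2]{Mil}, one of three things happens.

First, every point of $O_n$ may be recurrent. This is impossible, since $x_n\notin K$ and its orbit converges to $K$.

Second, the $G$-orbit of $x_n$ may converge to an attracting fixed point of $G$. This is a repelling periodic point of $f$ in $K$, and we are done.

Third, the orbit may leave every compact subset of $O_n$. Join $x_n$ to $G(x_n)$ by a smooth path $\sigma$ in $O_n$. The paths $G^i(\sigma)$ have bounded hyperbolic length and tend to $\partial O_n$, so their Euclidean diameters tend to zero. The accumulation set of their concatenation is thus a connected subset of $K\cap\partial O_n$ consisting of fixed points of $f^p$. It is therefore a single point $a$. The concatenation is a $G$-invariant path which converges to $a$ and avoids $a$. By the snail lemma, \cite[Lemma 16.2]{Mil}, either $|G'(a)|<1$ or $G'(a)=1$. So the cycle of $a$ is repelling or parabolic for $f$, and the orbit $(x_n)$ converges to it.
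\end{proof}

\end{document}
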